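\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On the denominators of hypergeometric series]{On the denominators of hypergeometric series whose coefficients are factorial ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Adolphson and Sperber gave a sufficient condition for a family of $A$-hypergeometric series to have integral coefficients. We drop the condition and estimate the denominator of each coefficient from above and from below. It follows that their condition is necessary, and that it is implied by the integrality of a single coefficient in general position. We also bound the number of integral coefficients of an arbitrary series of this type. The bound is optimal apart from the value of a constant.
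\end{abstract}
\maketitle

\section{Introduction}

A theorem of Landau \cite{L} says that a ratio of factorials of linear forms is an integer for all values of the variables exactly when a certain step function is nonnegative. Adolphson and Sperber \cite{AS1} translated this into a condition on the interior lattice points of a cone. In \cite{AS2} they studied a family of $A$-hypergeometric series $F_u$, one for each interior lattice point $-u$, and used Dwork's Frobenius operator to show that a condition of this kind makes all coefficients of all the $F_u$ integral. They extended the result to rational parameters in \cite{AS3}. These theorems concern all coefficients at once, and give no information about a particular coefficient when the condition fails.

Individual ratios have been studied in special cases. Erd\H{o}s \cite{E} showed that $a!\,b!\mid c!$ forces $a+b\leq c+O(\log c)$. Erd\H{o}s, Graham, Ruzsa, and Straus \cite{EGRS} asked how large $a+b-c$ can be when $a!\,b!\mid c!\,(a+b-c)!$. It is now known that it can exceed $\exp(0.7\sqrt{\log c})$ with $a$ and $b$ close to $c/2$. See Pomerance \cite{P}, and Sothanaphan \cite{Sot}, where this order of growth is attributed to Tao. In the other direction, Matom\"aki, Radziwi\l\l, Shao, Tao, and Ter\"av\"ainen \cite{MRSTT} showed that two \emph{equal} binomial coefficients in the interior of the left half of Pascal's triangle must lie very close together.

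We treat all factorial ratios, with any number of factors. Our main result, Theorem~\ref{main}, estimates the denominator of a coefficient of $F_u$ in terms of the distance from its index to a finite union of cones that depends only on the number of factorials. It makes no assumption on $A$, and the theorem of \cite{AS2} is the case in which its upper bound vanishes. By its lower bound, an integral coefficient with index of size $X$ lies within $\exp(C(\log X)^{3/4})$ of the cones. Theorem~\ref{count} lowers the exponent $3/4$ to the optimal value $1/2$ outside a negligible set, and so bounds the number of integral coefficients. We have not been able to reach $1/2$ for every single coefficient. Theorem~\ref{equiv} returns to the setting of \cite{AS2}. It gives the converse of the theorem proved there, and sharpens integrality to an exact divisibility statement.

The lower bound comes from finding primes $p$ for which every term of Legendre's formula has a prescribed sign. Exponential sums over primes were used to control such terms by Sander \cite{Sa}, by Granville and Ramar\'e \cite{GR}, and in \cite{MRSTT}. Our choice of the size of $p$ and our use of Vinogradov's estimate follow \cite{MRSTT}. There two terms at a time suffice, whereas we must control an unbounded number simultaneously. The finiteness of the set of cones is essentially a result of Bober \cite{B} (see also \cite{Sou}); we derive it from a theorem of Lawrence \cite{Law}, whose proof we include.

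\section{Results}

Let $A=\{{\bf a}_j\}_{j=1}^N\subseteq{\mathbb Z}^n$, where each ${\bf a}_j$ has last coordinate $1$. Fix $M$ with $1\leq M\leq N$ and put $A'=\{{\bf a}_j\}_{j=1}^M$ and $\beta=\sum_{j=1}^M{\bf a}_j$. We write ${\mathbb N}$ for the nonnegative integers, ${\mathbb Z}A$ for the group generated by $A$, and $|\cdot|$ for the sup norm, in which all distances are measured. For $l\in{\mathbb N}^N$ put
\[ E(l)=\frac{\prod_{j\leq M}l_j!}{\prod_{j>M}l_j!},\qquad u(l)=-\sum_{j\leq M}(l_j+1){\bf a}_j+\sum_{j>M}l_j{\bf a}_j, \]
and let $\den E(l)$ be the denominator of $E(l)$ in lowest terms. For $u\in{\mathbb Z}A$ define
\begin{equation}
F_u(\Lambda)=\sum_{l\in{\mathbb N}^N,\ u(l)=u}(-1)^{l_1+\dots+l_M}E(l)\prod_{j\leq M}\Lambda_j^{-l_j-1}\prod_{j>M}\Lambda_j^{l_j}.
\end{equation}

Let $C(A)^\circ$ be the relative interior of the cone generated by $A$, that is, the set of sums $\sum c_j{\bf a}_j$ with all $c_j>0$. Put ${\mathcal M}=(-C(A)^\circ)\cap{\mathbb Z}A$. One calls $A'$ \emph{minimal} if $\beta\in C(A)^\circ$ and no proper subset of $A'$ has its sum in $C(A)^\circ$. By \cite[Theorem~2.10]{AS2}, if $A'$ is minimal and
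\begin{equation}\label{AS}
M=\min\{-u_n\mid u\in{\mathcal M},\ F_u\neq0\},
\end{equation}
then $F_u$ has integral coefficients for all $u\in{\mathcal M}$. (That theorem also allows $\beta$ to be interior to a proper face. The ${\bf a}_j$ off the face then do not occur in the series and can be discarded.)

We assume neither minimality nor \eqref{AS}. For $x\in{\mathbb R}^N$ put
\[ \kappa(x)=\sum_{j\leq M}x_j-\sum_{j>M}x_j,\qquad \Phi(x)=\sum_{j\leq M}\lfloor x_j\rfloor-\sum_{j>M}\lfloor x_j\rfloor. \]
On the indices of a given $F_u$, the function $\kappa(l)$ has the constant value $-u_n-M$. Legendre's formula reads
\begin{equation}\label{leg}
\ord_pE(l)=\sum_{i\geq1}\Phi(l/p^i).
\end{equation}
We define the \emph{Landau set} to be
\[ {\mathcal L}=\{x\in{\mathbb R}_{\geq0}^N\mid \kappa(x)=0\text{ and }\Phi(tx)\geq0\text{ for all }t\geq0\}. \]
It depends only on $M$ and $N$. For a subspace $V\subseteq{\mathbb R}^N$ write $V^+=V\cap{\mathbb R}_{\geq0}^N$.

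\begin{proposition}\label{cones}
There is a finite set ${\mathcal V}$ of rational subspaces of ${\mathbb R}^N$ such that ${\mathcal L}=\bigcup_{V\in{\mathcal V}}V^+$.
\end{proposition}

For $l\in{\mathbb N}^N$ put $\delta(l)=\dist(l,{\mathcal L})$. We also use a one-sided distance. Let $\rho(l)$ be the least $R\in{\mathbb N}$ for which some $x\in{\mathcal L}$ satisfies
\begin{equation}\label{rho}
\lfloor x_j\rfloor\leq l_j+R\quad(j\leq M),\qquad \lfloor x_j\rfloor\geq l_j-R\quad(j>M).
\end{equation}
Since ${\mathcal L}$ is closed and contains $0$, we have $\rho(l)\leq\lceil\delta(l)\rceil\leq|l|$.

\begin{theorem}\label{main}
Let $0<\epsilon\leq1/2$. There is a constant $C=C(N,\epsilon)$ such that the following hold for all $X\geq3$ and all $l\in{\mathbb N}^N$ with $|l|\leq X$.

{\rm(a)} $\log\den E(l)\leq N\rho(l)\log2X\leq N\lceil\delta(l)\rceil\log 2X$.

{\rm(b)} If $\delta(l)\geq\exp\big(C(\log X)^{3/4}\big)$ and $|\kappa(l)|\leq\delta(l)^{1-\epsilon}$, then
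\[ \log\den E(l)\geq\delta(l)^{1-\epsilon}. \]
\end{theorem}

For a fixed series $F_u$ and large $X$, the second hypothesis in (b) follows from the first. To count integral coefficients, put
\[ W_A=\Big\{x\in{\mathbb R}^N\ \Big|\ \sum_{j\leq M}x_j{\bf a}_j=\sum_{j>M}x_j{\bf a}_j\Big\},\qquad {\mathcal L}_A={\mathcal L}\cap W_A. \]
Then ${\mathcal L}_A$ is the union of the rational polyhedral cones $(V\cap W_A)^+$, $V\in{\mathcal V}$. Let $d$ be the largest of their dimensions and let $r=\dim W_A$. Let $I_u(X)$ be the number of $l\in{\mathbb N}^N$ with $u(l)=u$, $|l|\leq X$, and $E(l)\in{\mathbb Z}$.

\begin{theorem}\label{count}
There is a constant $C=C(N)$ with the following property. For every $A$, $M$, and $u\in{\mathbb Z}A$, all but $o(X^d)$ of the $l$ counted by $I_u(X)$ satisfy $\delta(l)\leq\exp(C\sqrt{\log X})$. Moreover, as $X\to\infty$,
\[ I_u(X)\ll_{A,u}X^d\exp\big(NC\sqrt{\log X}\big)\qquad\text{and}\qquad I_{-\beta}(X)\gg_AX^d. \]
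\end{theorem}

In particular, $I_{-\beta}(X)=X^{d+o(1)}$. Example~2 in Section~8 shows that $\sqrt{\log X}$ cannot be replaced by a function of smaller order in either place, even when $A'$ is minimal.

\begin{theorem}\label{equiv}
Assume that $A'$ is minimal. Then $F_u\neq0$ for all $u\in{\mathcal M}$, and the following are equivalent.

{\rm(a)} Condition \eqref{AS} holds.

{\rm(b)} $W_A^+\subseteq{\mathcal L}$.

{\rm(c)} $F_u$ has integral coefficients for all $u\in{\mathcal M}$.

{\rm(d)} $F_u$ has integral coefficients for one $u\in{\mathcal M}$.

{\rm(e)} For some $u\in{\mathbb Z}A$ and some $\theta>0$, $I_u(X)$ is not $O(X^{r-1+\theta})$.

{\rm(f)} $E(l)$ is an integer for one $l\in{\mathbb N}^N$ whose distance from each $V\in{\mathcal V}$ not containing $W_A$ exceeds $\kappa(l)^2+\exp\big(C(\log(|l|+3))^{3/4}\big)$, where $C=C(N,1/2)$ is the constant of Theorem~\ref{main}.

When these hold and $k\geq M$, the greatest common divisor of the coefficients of all the $F_u$ with $u\in{\mathcal M}$ and $u_n=-k$ equals
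\begin{equation}\label{gcd}
\prod_p\prod_{i\geq1}p^{\max(0,\lceil k/p^i\rceil-M)}.
\end{equation}
\end{theorem}

For $M=2$, for instance, \eqref{gcd} equals $(k-1)!/{\rm lcm}(1,\dots,k-1)$.

{\bf Remark.} If $u$ varies with $l$, some restriction on $\kappa(l)$ is needed in Theorem~\ref{main}(b), because $\delta(l)\geq|\kappa(l)|/N$. Without any restriction an integral ratio is still close to one that satisfies Landau's inequality, as the next result shows. By Example~3, its exponent cannot be lowered below $1/2$.

\begin{proposition}\label{unbal}
There is a constant $C=C(N)$ such that if $X\geq 3$, $|l|\leq X$, and $E(l)\in{\mathbb Z}$, then the vector $x$ obtained by adding $R=CX^{40/59}$ to each of $l_1,\dots,l_M$ satisfies $\Phi(tx)\geq0$ for all $t\geq0$.
\end{proposition}

\section{The Landau set}

Put ${\mathbb T}^N={\mathbb R}^N/{\mathbb Z}^N$. A subtorus is the image $T_W$ of a rational subspace $W$, and integrals over it are taken with respect to Haar probability measure. Part (b) of the next lemma is the case of connected subgroups in \cite{Law}.

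\begin{lemma}\label{compact}
Let $U\subseteq{\mathbb T}^N$ be open.

{\rm(a)} There is a smooth function $\phi\geq0$, vanishing outside $U$, such that $\int_T\phi\geq1$ for every subtorus $T$ that meets $U$.

{\rm(b)} Only finitely many subtori are maximal among those that miss $U$.
\end{lemma}

\begin{proof}
Let $T_\nu$ be a sequence of subtori. After passing to a subsequence, each character $h\in{\mathbb Z}^N$ is trivial on $T_\nu$ either for all large $\nu$ or for no large $\nu$. The characters of the first kind form a saturated subgroup of ${\mathbb Z}^N$, which is the annihilator of a subtorus $T$. This subgroup is finitely generated, so $T_\nu\subseteq T$ for large $\nu$. Also $\int_{T_\nu}\phi\to\int_T\phi$ when $\phi$ is a character, and hence for every continuous $\phi$.

Choose smooth functions $0\leq\phi_1\leq\phi_2\leq\cdots$ that vanish outside $U$, such that each point of $U$ has $\phi_\mu>0$ for some $\mu$. If (a) fails, there are $T_\nu$ meeting $U$ with $\int_{T_\nu}\phi_\nu<1/\nu$. The limit $T$ then satisfies $\int_T\phi_\mu=0$ for all $\mu$, so it misses $U$. This contradicts $T_\nu\subseteq T$. If (b) fails, take the $T_\nu$ distinct and maximal. Again $T$ misses $U$, so $T_\nu=T$ for large $\nu$, a contradiction.
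\end{proof}

For $S\subseteq\{1,\dots,N\}$ and $y\in{\mathbb T}^N$ put
\[ \psi_S(y)=\sum_{j\in S,\ j>M}\{y_j\}-\sum_{j\in S,\ j\leq M}\{y_j\}, \]
where braces denote fractional parts. Define open sets
\[ U_S^\pm=\{y\in{\mathbb T}^N\mid y_j\neq0\text{ for all }j\in S,\ \psi_S(y)<\pm1/2\}. \]
Suppose that $x\in{\mathbb R}^N_{\geq0}$ and $|\kappa(x)|+\sum_{j\notin S}x_j\leq1/2$. Then the integer $\Phi(x)$ is within $1/2$ of $\psi_S(x)$, so
\begin{equation}\label{sign}
x\in U_S^-\Rightarrow\Phi(x)\leq-1,\qquad x\in U_S^+\Rightarrow\Phi(x)\leq0.
\end{equation}
We say that a rational subspace $W$ has \emph{support} $S$ if all its vectors vanish outside $S$ and some $w\in W$ has $w_j>0$ for all $j\in S$.

\begin{lemma}\label{meets}
If $W$ has support $S$, then $T_W$ meets $U_S^+$. If in addition $\kappa$ vanishes on $W$ and $T_W$ misses $U_S^-$, then $W^+\subseteq{\mathcal L}$.
\end{lemma}

\begin{proof}
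For small $t>0$ we have $tw\in U_S^+$. For the second assertion, let $x\in W^+$. For small $t>0$ the coordinates of $x+tw$ indexed by $S$ are not integers, and $\Phi(x)=\Phi(x+tw)=\psi_S(x+tw)\geq-1/2$. Thus $\Phi\geq0$ on $W^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cones}]
Let $Z_S$ be the subspace defined by $\kappa=0$ and $x_j=0$ for $j\notin S$. Apply Lemma~\ref{compact}(b) to the union of $U_S^-$ and the complement of $T_{Z_S}$. It shows that only finitely many rational $V\subseteq Z_S$ are maximal subject to $T_V\cap U_S^-=\emptyset$. Let ${\mathcal V}$ consist of those that have support $S$, as $S$ varies. By Lemma~\ref{meets}, $V^+\subseteq{\mathcal L}$ for $V\in{\mathcal V}$.

Conversely, let $x\in{\mathcal L}$ and $S=\{j\mid x_j>0\}$. The smallest rational subspace $W$ containing $x$ lies in $Z_S$. The points $tx$, $t\geq0$, are dense in $T_W$ by Kronecker's theorem, and they avoid $U_S^-$ by \eqref{sign}. So $T_W$ misses $U_S^-$ and $W$ lies in a maximal $V$. This $V$ has support $S$ because it contains $x$.
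\end{proof}

Let $\phi_S^\pm$ be the function given by Lemma~\ref{compact}(a) for $U_S^\pm$. For $h\in{\mathbb Z}^N$ let $\omega(h)$ be the largest absolute value of the $h$-th Fourier coefficients of these finitely many functions. Since they are smooth, we can fix $B=B(N)\geq2$ with
\begin{equation}\label{B}
\sum_{h\in{\mathbb Z}^N}(1+|h|)\,\omega(h)\leq B.
\end{equation}
The compactness argument gives no value for $B$, so the constants in Theorems~\ref{main} and~\ref{count} are not explicit.

\section{Exponential sums}

Fix $0<\eta\leq1/10$. Constants in this section depend only on $\eta$. Let $P>1$, let $J$ be a positive integer, and let $1\leq\lambda\leq J$. We assume that $J\leq c_0\log P$ with $c_0>0$ sufficiently small. Then $P$ is large, and each factor $e^{O(J)}$ below is at most a small power of $P$. Write $e(t)=e^{2\pi it}$ and
\[ \langle g\rangle=\sum_{P<p\leq2P}g(p)\log p\ \Big/\sum_{P<p\leq2P}\log p. \]
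We say that a real function $f(t)=\sum_{i=1}^Jc_it^{-i}$ has a \emph{dominant term of size} $G$ if one of the numbers $|c_i|P^{-i}$ equals $G$ and the others are at most $GP^{-\eta}$.

\begin{proposition}\label{expsum}
There are constants $c,C_1>0$ such that if $f$ has a dominant term of size $G\in[P^\eta,P^\lambda]$, then
\[ |\langle e(f)\rangle|\leq(e^J\log P)^{C_1}P^{-c/\lambda^2}. \]
\end{proposition}

We recall three classical bounds for $\Sigma=\sum_{k\in I}e(g(k))$, where $Y\geq2$, $I\subseteq[Y,2Y]$ is an interval, and $g$ is real and smooth on $I$.

(i) (Kusmin--Landau \cite[Theorem~2.1]{GK}.) If $g'$ is monotone and $0<\mu\leq|g'|\leq1/2$, then $\Sigma\ll1/\mu$.

(ii) (Van der Corput \cite[Theorems~5.9, 5.11, 5.13]{T}.) If $\nu\geq2$, $q=2^{\nu-1}$, and $0<\mu\leq|g^{(\nu)}|\leq\alpha\mu$, then
\[ \Sigma\ll\alpha^{2/q}Y\mu^{1/(2q-2)}+Y^{1-2/q}\mu^{-1/(2q-2)}. \]

(iii) (Vinogradov, in the form \cite[Lemma~4.1]{MRSTT}.) Let $G\geq Y^4$ and $\alpha\geq1$. If $\alpha^{-\nu^3}G\leq t^\nu|g^{(\nu)}(t)|/\nu!\leq\alpha^{\nu^3}G$ on $I$ for $1\leq\nu\leq10\lceil\log G/\log Y\rceil+1$, then
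\[ \Sigma\ll\alpha Y\exp\big(-2^{-18}(\log Y)^3/(\log G)^2\big). \]
The reference also assumes $\log\alpha<10^{-3}(\log Y)^3/(\log G)^2$, but the bound is trivial otherwise.

\begin{lemma}\label{intsum}
Let $P^{1/3}\leq Y\leq2P$ and $g(t)=\sum_{i=1}^Jb_it^{-i}$. Suppose that one of the numbers $|b_i|Y^{-i}$ equals $G\in[P^{\eta/2},P^{2\lambda}]$ and the others are at most $GP^{-\eta/2}$. Then $\Sigma\ll e^{O(J)}YP^{-c'/\lambda^2}$ for a constant $c'>0$.
\end{lemma}

\begin{proof}
We have
\[ \frac{t^\nu g^{(\nu)}(t)}{\nu!}=(-1)^\nu\sum_{i=1}^J\binom{i+\nu-1}{\nu}b_it^{-i}, \]
and the binomial coefficients lie in $[1,2^{J+\nu}]$. For $t\in[Y,2Y]$ and $\nu\leq61J$, the terms other than the distinguished one contribute at most $J2^{62J}GP^{-\eta/2}\leq2^{-J-1}G$. Hence
\[ 2^{-J-1}G\leq t^\nu|g^{(\nu)}(t)|/\nu!\leq2^{J+\nu+1}G\qquad(1\leq\nu\leq61J). \]
If $G<Y^{1/2}$, then (i) gives $\Sigma\ll2^JY/G\leq2^JYP^{-\eta/2}$. If $Y^{1/2}\leq G<Y^4$, choose $\nu\in\{2,3,4,5\}$ with $Y^{-3/2}\leq GY^{-\nu}\leq Y^{-1/2}$. Then (ii) gives $\Sigma\ll e^{O(J)}Y^{1-1/60}$. If $G\geq Y^4$, we apply (iii) with $\alpha=2^{J+2}$, noting that $\log G/\log Y\leq6J$ and $(\log Y)^3/(\log G)^2\geq(\log P)/(108\lambda^2)$.
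\end{proof}

\begin{proof}[Proof of Proposition~\ref{expsum}]
The denominator in $\langle e(f)\rangle$ is $\gg P$. By Vaughan's identity \cite[Proposition~13.4]{IK} with both parameters $P^{1/3}$, the numerator is $O(P^{1/2})$ plus three sums of the form
\[ \sum_{P<mk\leq2P}\xi_m\zeta_k\,e(f(mk)),\qquad|\xi_m|,|\zeta_k|\leq\log2P. \]
In two of them $m\leq P^{2/3}$, and $\zeta_k=1$ or $\zeta_k=\log k$. For these we apply Lemma~\ref{intsum} to $g(t)=f(mt)$ with $Y=P/m$, remove $\log k$ by partial summation, and sum over $m$. This gives a bound of the required form.

In the third sum $m,k>P^{1/3}$. Split it into $O(\log P)$ pieces with $Z<m\leq2Z$ and $Y<k\leq2Y$, where $Y,Z\geq P^{1/3}$ and $P/4\leq YZ\leq2P$. By Cauchy's inequality, the squared modulus of a piece is
\[ \ll Y(\log P)^4\sum_{Z<m,m'\leq2Z}\Big|\sum_{k\in I(m,m')}e\big(f(mk)-f(m'k)\big)\Big| \]
for certain intervals $I(m,m')\subseteq[Y,2Y]$. There are $O(Z^2P^{-\eta/4})$ pairs with $|m-m'|<ZP^{-\eta/4}$, and we estimate their contribution trivially. For the other pairs, the phase has coefficients $b_i=c_i(m^{-i}-m'^{-i})$. By the mean value theorem,
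\[ |b_i|Y^{-i}=\tau_i\,\frac{|m-m'|}{Z}\,|c_i|P^{-i}\quad\text{with}\quad8^{-J}\leq\tau_i\leq8^J. \]
So Lemma~\ref{intsum} applies to the inner sum. The squared modulus is therefore $\ll e^{O(J)}P^2(\log P)^4(P^{-\eta/4}+P^{-c'/\lambda^2})$, and the proposition follows.
\end{proof}

\section{Primes in the denominator}

Fix $0<\epsilon\leq1/2$ and put $\eta=\epsilon/(100(N+1)^2)$. Given $1<D\leq X$, set
\[ J=\lceil2\log X/\log D\rceil,\qquad H=(8B)^J,\qquad K=N\cdot N!\,H^N. \]
Note that $2\leq J\leq3\log X/\log D$. Throughout this section we assume that
\begin{equation}\label{range}
J\leq c_1\log D,
\end{equation}
where $c_1>0$ is sufficiently small in terms of $N$ and $\epsilon$. Thus $D$ is large, and $H$ and $K$ are bounded by as small a power of $D$ as we need. We first choose the size of our primes (compare the selection of scale in \cite[Section~3]{MRSTT}).

\begin{lemma}\label{scale}
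For each $l\in{\mathbb N}^N$ there is an integer $P\in[D^{1-\epsilon/2},D]$ with the following property. If $v,v'$ are nonzero elements of $\{1\}\cup\{|h\cdot l|: h\in{\mathbb Z}^N,\ |h|\leq H\}$ and $1\leq i\leq J$, then $v/(v'P^i)\notin(P^{-\eta},P^\eta)$.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_N\in{\mathbb Z}^N$ in turn, with $g_s$ minimizing $|h\cdot l|$ among the $h$ with $|h|\leq H$ outside the span of $g_1,\dots,g_{s-1}$. Put $\mu_s=|g_s\cdot l|$, a nondecreasing sequence. Let $0<|h|\leq H$, and let $g_s$ be the last vector that occurs in the expansion of $h$ in this basis. Then $|h\cdot l|\geq\mu_s$ by the choice of $g_s$, and $|h\cdot l|\leq K\mu_s$ by Cramer's rule. So every $v$ lies in an interval $[\mu,K\mu]$, where $\mu$ runs over at most $N+1$ positive numbers.

For a pair $\mu,\mu'$ of these numbers put $a=\log(\mu/\mu')/\log D$. Consider the $z\in[1+\epsilon/4,1+\epsilon/2]$ such that $|az-i|<2\eta$ for some integer $i\geq1$. There are none if $a\leq1/2$. Otherwise they form a set of measure at most $(a\epsilon/4+2)4\eta/a\leq17\eta$. Since $17(N+1)^2\eta<\epsilon/4$, some $z$ avoids all these sets. Take $P=\lceil D^{1/z}\rceil$. Then
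\[ |\log(v/(v'P^i))|\geq2\eta\log D^{1/z}-\log K-J\log2\geq\eta\log P.\qedhere \]
\end{proof}

For a tuple ${\bf h}=(h_1,\dots,h_J)\in({\mathbb Z}^N)^J$ and $l\in{\mathbb Z}^N$ put
\[ \omega({\bf h})=\prod_{i=1}^J\omega(h_i),\qquad f_{{\bf h},l}(t)=\sum_{i=1}^J(h_i\cdot l)\,t^{-i}. \]
We call $\omega({\bf h})$ the \emph{weight} of ${\bf h}$, and we call ${\bf h}$ a \emph{mode} if all $|h_i|\leq H$. By \eqref{B}, the total weight of all tuples is at most $B^J$, and that of the tuples which are not modes is at most $JB^J/H\leq1/32$. Given $P$, we say that $l$ \emph{resonates} with a mode ${\bf h}$ if $f_{{\bf h},l}$ has a dominant term of size at least $P^\eta$ and $|\langle e(f_{{\bf h},l})\rangle|\geq1/H$.

\begin{proposition}\label{key}
Let $l\in{\mathbb N}^N$ satisfy $|l|\leq X$, $\delta(l)\geq D$, $|\kappa(l)|\leq D^{1-\epsilon}$, and $\log\den E(l)<D^{1-\epsilon}$. Then for some integer $P\in[D^{1-\epsilon/2},D]$, the modes with which $l$ resonates have total weight at least $1/4$.
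\end{proposition}

\begin{proof}
Take $P$ from Lemma~\ref{scale}. For $1\leq i\leq J$ and $h\in{\mathbb Z}^N$ with $|h|\leq H$, either $|h\cdot l|\leq P^{i-\eta}$ or $|h\cdot l|\geq P^{i+\eta}$. In the first case call $h$ \emph{$i$-small}. Let $W_i$ be the subspace orthogonal to all $i$-small vectors. Choose a maximal independent set of $i$-small vectors $h$ and solve the equations $h\cdot y=h\cdot l$ by Cramer's rule, using a nonzero maximal minor. This gives $w_i=l-y\in W_i$ with
\begin{equation}\label{near}
|l-w_i|\leq KP^{i-\eta}\leq P^{i-\eta/2}.
\end{equation}
If $|h|\leq H$ and $h\perp W_i$, then $|h\cdot l|\leq NHP^{i-\eta/2}<P^i$. Hence a vector with $|h|\leq H$ is $i$-small if and only if $h\perp W_i$.

Let $S_i=\{j\mid l_j\geq P^{i+\eta}\}$. For $j\notin S_i$ the $j$-th unit vector is $i$-small, and for $j\in S_i$ the $j$-th coordinate of $w_i$ is positive by \eqref{near}. So $W_i$ has support $S_i$ and $w_i\in W_i^+$. Since $|\kappa(l)|\leq P$, the coefficient vector of $\kappa$ is $1$-small, so $\kappa$ vanishes on $W_1$. Also $w_1\notin{\mathcal L}$, because $|l-w_1|<D\leq\delta(l)$. By Lemma~\ref{meets}, $T_{W_1}$ meets $U_{S_1}^-$ and each $T_{W_i}$ meets $U_{S_i}^+$.

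Put $\phi_1=\phi_{S_1}^-$ and $\phi_i=\phi_{S_i}^+$ for $i\geq2$, and define
\[ \Omega(t)=\prod_{i=1}^J\phi_i(l/t^i). \]
Let $p>P$ be a prime with $\Omega(p)>0$. For $i\leq J$, the vector $x=l/p^i$ satisfies $|\kappa(x)|+\sum_{j\notin S_i}x_j\leq(N+1)P^{-\eta}\leq1/2$. By \eqref{sign}, $\Phi(l/p)\leq-1$ and $\Phi(l/p^i)\leq0$ for $2\leq i\leq J$. The later terms of \eqref{leg} vanish because $p^J>X$. Thus $p$ divides $\den E(l)$. As $0\leq\Omega\leq B^J$, we get
\[ \log\den E(l)\gg PB^{-J}\langle\Omega\rangle. \]
Since $P\geq D^{1-\epsilon/2}$, our hypothesis on the denominator forces $\langle\Omega\rangle\leq1/2$.

Now expand each $\phi_i$ in its Fourier series:
\[ \langle\Omega\rangle=\sum_{\bf h}\gamma({\bf h})\langle e(f_{{\bf h},l})\rangle,\qquad \gamma({\bf h})=\prod_{i=1}^J\hat\phi_i(h_i),\qquad|\gamma({\bf h})|\leq\omega({\bf h}). \]
Call a tuple \emph{principal} if $h_i\perp W_i$ for all $i$. By the choice of the $\phi_i$,
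\[ \sum_{{\bf h}\text{ principal}}\gamma({\bf h})=\prod_{i=1}^J\int_{T_{W_i}}\phi_i\geq1. \]
For a principal mode, $|f_{{\bf h},l}|\leq JP^{-\eta}$ on $[P,2P]$, so $\langle e(f_{{\bf h},l})\rangle$ is within $2\pi JP^{-\eta}$ of $1$. For any other mode, one of the numbers $|h_i\cdot l|P^{-i}$ is at least $P^\eta$. By Lemma~\ref{scale}, any two of these $J$ numbers that are nonzero differ by a factor of at least $P^\eta$. So $f_{{\bf h},l}$ has a dominant term of size at least $P^\eta$, and either $l$ resonates with ${\bf h}$ or $|\langle e(f_{{\bf h},l})\rangle|<1/H$.

Let $\sigma$ be the total weight of the modes with which $l$ resonates. Discarding the tuples that are not modes from both sums above, we obtain
\[ \langle\Omega\rangle\geq1-\frac{2}{32}-2\pi JP^{-\eta}B^J-\frac{B^J}{H}-\sigma\geq\frac34-\sigma. \]
Hence $\sigma\geq1/4$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{count}}

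\begin{proof}[Proof of Theorem~\ref{main}]
(a) Let $x\in{\mathcal L}$ satisfy \eqref{rho} with $R=\rho(l)$, and put $l'=(\lfloor x_j\rfloor)_j$. Then $\Phi(l'/q)=\Phi(x/q)\geq0$ for every positive integer $q$, so $E(l')\in{\mathbb Z}$ by \eqref{leg}. (This observation goes back to Chebyshev.) The quotient $E(l)/E(l')$ is a product of $N$ quotients of factorials. Each is either an integer or the reciprocal of a product of at most $R$ positive integers not exceeding $X+R\leq2X$. Thus $\den E(l)\leq(2X)^{NR}$.

(b) Take $D=\delta(l)$ in Section~5. Then $J^3\leq27(\log X/\log D)^3\leq27C^{-4}\log D$, so \eqref{range} holds for large $C$. If the conclusion fails, then by Proposition~\ref{key} there is a $P\in[D^{1/2},D]$ for which $l$ resonates with some mode ${\bf h}$. The dominant term of $f_{{\bf h},l}$ has size at most $NHX/P\leq P^J$, so Proposition~\ref{expsum} applies with $\lambda=J$. Put $s=(\log P)/J^2$. Then $s\geq C^4J/54\geq J$ and $\log P\leq s^3$. We get
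\[ (8B)^{-J}=1/H\leq\exp(C_1J+3C_1\log s-cs), \]
which is false when $C$ is large.
\end{proof}

Only the last step needed $J^3$, rather than $J$, to be small compared with $\log D$. For Theorem~\ref{count} we use Proposition~\ref{expsum} with bounded $\lambda$ instead, and show that resonance is rare by the large values argument of Hal\'asz and Montgomery.

\begin{proof}[Proof of Theorem~\ref{count}]
Implied constants may depend on $A$ and $u$, and $X$ is large in terms of them. Every lattice point $l\in{\mathcal L}_A$ has $u(l)=-\beta$ and $E(l)\in{\mathbb Z}$. This gives $I_{-\beta}(X)\gg X^d$.

By Hoffman's theorem \cite{H}, the distance from a point to a fixed nonempty polyhedron is at most a constant times the largest amount by which the point violates the defining inequalities. The $l\in{\mathbb N}^N$ with $u(l)=u$ lie in one translate of $W_A$. Applying the theorem to the cones $(V\cap W_A)^+$, we find a constant $C_2=C_2(A,u)$ such that these $l$ satisfy
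\begin{equation}\label{hoff}
\dist(l,{\mathcal L}_A)\leq C_2(\delta(l)+1).
\end{equation}
Put $D_0=\exp(C\sqrt{\log X})$. By \eqref{hoff}, $O(X^dD_0^N)$ of them have $|l|\leq X$ and $\delta(l)<D_0$. We shall show that for $D\geq D_0$, only $O(X^d/D)$ of the $l$ counted by $I_u(X)$ have $D\leq\delta(l)<2D$. Summing over $D=2^\nu D_0$ then proves the theorem.

Use Section~5 with $\epsilon=1/2$, and put $\lambda=2N+8$. We have $|\kappa(l)|\leq D^{1/2}$. By Theorem~\ref{main}(b) we may assume $\log D\ll(\log X)^{3/4}$, so that $J\geq\lambda$. Also $J\leq3C^{-2}\log D$. If $C$ is large in terms of $N$, then \eqref{range} holds, $B^JH^2\leq D^{1/4}$, and for all $P\in[D^{1/2},D]$ Proposition~\ref{expsum} gives
\begin{equation}\label{save}
|\langle e(f)\rangle|\leq\frac1{2H^2}\quad\text{if $f$ has a dominant term of size in $[P^\eta,P^\lambda]$.}
\end{equation}

By \eqref{hoff}, each $l$ under consideration lies within $3C_2D$ of the span of one of the cones that make up ${\mathcal L}_A$. Fix one such span $W$, and a basis of $W\cap{\mathbb Z}^N$. Put
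\[ {\mathcal T}(Y)=\{l\in{\mathbb Z}^N: |l|\leq Y,\ \dist(l,W)\leq3C_2D\}. \]
Then $\#{\mathcal T}(Y)\ll Y^dD^N$ for $Y\geq D$. Fix an integer $P\in[D^{1/2},D]$ and a mode ${\bf h}$, and let ${\mathcal B}$ be the set of $l\in{\mathcal T}(X)$ that resonate with ${\bf h}$. We claim that
\begin{equation}\label{rare}
\#{\mathcal B}\ll H^2X^dD^{-3}.
\end{equation}

We may assume that ${\mathcal B}$ has an element $l$. By \eqref{save}, $|h_i\cdot l|>P^{i+\lambda}$ for some $i$. Since $|h_i\cdot l|\leq NHX$, this gives $X\geq P^{i+\lambda-1}$. It also shows that $h_i\not\perp W$, since otherwise $|h_i\cdot l|\leq3NHC_2D\leq P^3$. Let $i_0\leq i$ be the least index with $h_{i_0}\not\perp W$, and let $w$ be a basis vector with $h_{i_0}\cdot w\neq0$. Put
\[ z=P^{i_0+1}w,\qquad Q=P^{\lambda-2},\qquad\text{so that }Q|z|\leq|w|X. \]
Let $m$ be an integer with $0<|m|<Q$. Note that $NH|w|\leq P^{1/2}$. The number $|h_\nu\cdot mz|P^{-\nu}$ is zero for $\nu<i_0$, lies in $[|m|P,P^\lambda]$ for $\nu=i_0$, and is at most $|m|P^{1/2}$ for $\nu>i_0$. So \eqref{save} applies to $f_{{\bf h},mz}$.

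Let $l'\in{\mathbb Z}^N$, and suppose that $l'+m_sz\in{\mathcal B}$ for distinct integers $m_1,\dots,m_R$ in $[0,Q)$. For suitable complex numbers $\xi_s$ of modulus $1$, Cauchy's inequality gives
\begin{align*}
\frac{R^2}{H^2}&\leq\Big|\Big\langle\sum_s\xi_s\,e(f_{{\bf h},l'+m_sz})\Big\rangle\Big|^2\leq\Big\langle\Big|\sum_s\xi_s\,e(f_{{\bf h},l'+m_sz})\Big|^2\Big\rangle\\
&\leq\sum_{s,s'}\big|\langle e(f_{{\bf h},(m_s-m_{s'})z})\rangle\big|\leq R+\frac{R^2}{2H^2}.
\end{align*}
Hence $R\leq2H^2$. Now count the pairs $(l,m)$ with $l\in{\mathcal B}$ and $0\leq m<Q$ according to the value of $l'=l-mz$, which lies in ${\mathcal T}((1+|w|)X)$. We get $Q\,\#{\mathcal B}\ll H^2X^dD^N$. Since $Q\geq D^{N+3}$, this proves \eqref{rare}.

Finally, multiply \eqref{rare} by $\omega({\bf h})$ and sum over ${\bf h}$, over the at most $D$ values of $P$, and over $W$. By Proposition~\ref{key}, each $l$ under consideration contributes at least $1/4$ to the sum. So their number is $\ll DB^JH^2X^dD^{-3}\leq X^d/D$.
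\end{proof}

\begin{proof}[Proof of Proposition~\ref{unbal}]
We have $0\leq\ord_2E(l)\leq\kappa(l)+O_N(\log X)$, so $\kappa(x)\geq MR/2$ for large $C$. Suppose that $\Phi(x/y)<0$ for some $y>0$. Since $\Phi(x/y)>\kappa(x)/y-M$, we have $y>R/2$. By \cite{BHP}, the interval $[y-y^{21/40},y]$ contains a prime $p$ once $y$ is large. For $j\leq M$,
\[ l_j(y-p)/p\leq2Xy^{-19/40}\leq R, \]
so $l_j/p\leq x_j/y$. For $j>M$ we have $l_j/p\geq x_j/y$. Thus $\Phi(l/p)<0$. But $p\geq R/4>\sqrt X$, so $\ord_pE(l)=\Phi(l/p)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{equiv}}

\begin{lemma}\label{min}
Assume that $A'$ is minimal. Then $W_A^+$ spans $W_A$, and $F_u\neq0$ for all $u\in{\mathcal M}$. If $l\in{\mathbb N}^N$ and $u(l)\in{\mathcal M}$, then \eqref{rho} holds with $R=0$ for some $x\in W_A^+$.
\end{lemma}

\begin{proof}
Let ${\mathcal O}$ be the open cone in $W_A$ defined by $x_j>0$ for all $j>M$. Suppose that $x\in{\mathcal O}$ has a negative coordinate, say $x_1$. For large $t$,
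\[ \sum_{j=2}^M(x_j+t){\bf a}_j=-x_1{\bf a}_1+t\sum_{j=2}^M{\bf a}_j+\sum_{j>M}x_j{\bf a}_j\in C(A)^\circ. \]
Then no proper face contains all of ${\bf a}_2,\dots,{\bf a}_M$, so their sum lies in $C(A)^\circ$. This contradicts minimality. Hence ${\mathcal O}\subseteq W_A^+$.

Let $u\in{\mathcal M}$ and write $-u=\sum c_j{\bf a}_j$ with all $c_j>0$. Suppose that $l\in{\mathbb Z}^N$ satisfies $u(l)=u$ and $l_j\geq0$ for $j>M$. Put $x_j=l_j+1-c_j$ for $j\leq M$ and $x_j=l_j+c_j$ for $j>M$. Then $x\in{\mathcal O}$ and \eqref{rho} holds with $R=0$. This proves the last assertion, and it shows that such an $l$ automatically lies in ${\mathbb N}^N$.

The case $l=0$, $u=-\beta$ shows that ${\mathcal O}$ is nonempty. So ${\mathcal O}$ spans $W_A$ and contains a lattice point. Adding a large multiple of that point to any solution $l\in{\mathbb Z}^N$ of $u(l)=u$ makes $l_j\geq0$ for $j>M$. Thus $F_u\neq0$.
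\end{proof}

Assume (a). Let $x\in W_A^+$ and $l=(\lfloor x_j\rfloor)_j$. Then
\[ -u(l)=\sum_{j\leq M}(1-\{x_j\}){\bf a}_j+\sum_{j>M}\{x_j\}{\bf a}_j. \]
This is a positive multiple of $\beta$ plus a point of the cone, so $u(l)\in{\mathcal M}$. The last coordinate of $-u(l)$ is $M+\Phi(x)$, so \eqref{AS} gives $\Phi(x)\geq0$. As $\kappa$ vanishes on $W_A$, we have (b).

Assume (b) and let $u(l)\in{\mathcal M}$. By Lemma~\ref{min}, $\rho(l)=0$, so Theorem~\ref{main}(a) gives (c). With $x$ as in the lemma we also have
\begin{equation}\label{allq}
\Phi(l/q)\geq\Phi(x/q)\geq0\quad\text{for all positive integers $q$.}
\end{equation}
For $q=1$ this says that $-u(l)_n\geq M$. Equality holds for $l=0$, so (a) holds. A large multiple of a lattice point of $W_A^+$ lying outside all $V\in{\mathcal V}$ with $V\not\supseteq W_A$ satisfies (f).

Clearly (c) implies (d). By Lemma~\ref{min}, the indices of $F_u$ for $u\in{\mathcal M}$ include a translate of $W_A^+\cap{\mathbb Z}^N$. So (d) gives $I_u(X)\gg X^r$, and hence (e). By Theorem~\ref{count}, (e) forces $d=r$. Then some $V\in{\mathcal V}$ contains $W_A$, which gives (b). If (f) holds, Theorem~\ref{main}(b) with $\epsilon=1/2$ shows that $\delta(l)$ is at most the quantity in (f). A $V\in{\mathcal V}$ with $\dist(l,V^+)=\delta(l)$ must therefore contain $W_A$, and (b) follows again.

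It remains to prove \eqref{gcd}. Let $u(l)\in{\mathcal M}$ have last coordinate $-k$. Since $\lfloor l_j/q\rfloor+1\geq(l_j+1)/q$, we have $\Phi(l/q)+M\geq k/q$. Together with \eqref{allq}, this gives
\begin{equation}\label{low}
\Phi(l/q)\geq\max(0,\lceil k/q\rceil-M).
\end{equation}
By \eqref{leg}, the integer \eqref{gcd} divides $E(l)$.

Given a prime $p$, we now find such an $l$ with equality in \eqref{low} at every power of $p$. For $M=1$ take $l=(k-1,0,\dots,0)$. For $M\geq2$ let $q_0\geq1$ be the largest power of $p$ with $\lceil k/q_0\rceil\geq M$. Then $\lceil k/q_0\rceil\leq pM$, so we can write $\lceil k/q_0\rceil=e_1+\dots+e_M$ with integers $1\leq e_j\leq p$. Put $k_j=e_jq_0$ for $j<M$ and $k_M=k-\sum_{j<M}k_j$, so that $1\leq k_j\leq pq_0$ for all $j$. Take $l=(k_1-1,\dots,k_M-1,0,\dots,0)$. Then $u(l)\in{\mathcal M}$ and $\Phi(l/q)=\sum_j\lceil k_j/q\rceil-M$. For a power $q$ of $p$ this equals $\lceil k/q\rceil-M$ if $q\leq q_0$, and $0$ if $q>q_0$. This completes the proof.

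\section{Examples}

{\bf Example 1.} Let $M=2$ and $N=4$. We claim that ${\mathcal L}$ consists of the $x\geq0$ with $x_1+x_2=x_3+x_4$ for which $x_1x_2=0$ or $\{x_1,x_2\}=\{x_3,x_4\}$. These points clearly lie in ${\mathcal L}$.

Conversely, let $x\in{\mathcal L}$ with $x_1x_2\neq0$. The nonnegative function $\Phi(tx)=\{tx_3\}+\{tx_4\}-\{tx_1\}-\{tx_2\}$ has mean value at most $0$. Nonnegativity forces $\max(x_1,x_2)\geq\max(x_3,x_4)$. If the inequality were strict, then $\Phi(tx)\geq1$ for $t$ slightly larger than $1/\max(x_1,x_2)$. By Weyl's equidistribution theorem the same would hold on a set of positive density, which is impossible. So the maxima agree, and the claim follows.

Let $0\leq a\leq b\leq c/2$ with $c\geq3$, and take $l=(a,c-a,b,c-b)$. Then $E(l)=\binom cb/\binom ca$ and $\delta(l)\geq\frac12\min(a,b-a)$. Theorem~\ref{main} gives an absolute constant $C$ such that
\[ \binom ca\ \Big|\ \binom cb\quad\Longrightarrow\quad\min(a,b-a)\leq\exp\big(C(\log c)^{3/4}\big). \]
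The choice $l=(c,a+b-c,a,b)$ gives an upper bound in the problem of \cite{EGRS}. If $a,b\leq c\leq a+b$ and $a!\,b!\mid c!\,(a+b-c)!$, then
\[ \min(a+b-c,\ c-a,\ c-b)\leq\exp\big(C(\log c)^{3/4}\big). \]

{\bf Example 2.} Let $M=3$ and let ${\bf a}_1,\dots,{\bf a}_6$ be
\[ (0,0,0,1),\ (0,1,0,1),\ (0,0,1,1),\ (-1,0,0,1),\ (-1,1,1,1),\ (1,0,0,1). \]
Then $W_A=\{(2m,k,k,m,k,m+k)\mid m,k\in{\mathbb R}\}$. It contains a positive vector, so $\beta\in C(A)^\circ$. If a proper subset of $A'$ had its sum in $C(A)^\circ$, then $W_A$ would contain a vector with $x_4,x_5,x_6>0$ and a negative coordinate. There is none, so $A'$ is minimal. Up to sign, the coefficients of $F_{-\beta}$ are
\[ \frac{(2m)!\,k!}{m!\,(m+k)!}=\binom{2m}{m}\Big/\binom{m+k}{k}. \]
By Example~1, ${\mathcal L}_A$ consists of the three rays $k=0$, $m=0$, and $k=m$. Thus $d=1$ and $r=2$.

Pomerance \cite[Theorem~2]{P} proved that for $m$ in a set of asymptotic density $1$, this ratio is an integer for all $1\leq k\leq\exp(0.8\sqrt{\log m})$. Combining this with Theorem~\ref{count}, we get for large $X$
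\[ X\exp\big(0.7\sqrt{\log X}\big)\leq I_{-\beta}(X)\leq X\exp\big(C\sqrt{\log X}\big). \]
By \eqref{hoff}, these integral coefficients have $\delta(l)+1\gg k$. So both occurrences of $\sqrt{\log X}$ in Theorem~\ref{count} are of the correct order. The example also shows that the exponent $3/4$ in Theorem~\ref{main}(b) cannot be replaced by a number less than $1/2$. We do not know whether it can be replaced by $1/2$.

{\bf Example 3.} Let $M=3$ and $l=(16m^2,3m,3m,8m^2,8m^2,4m)$ with $m\geq1$, so that
\[ E(l)=\binom{16m^2}{8m^2}\frac{(3m)!^2}{(4m)!}. \]
The second factor contributes $2\lfloor3m/q\rfloor-\lfloor4m/q\rfloor$ to $\Phi(l/q)$. This equals $-1$ for $3m<q\leq4m$ and is nonnegative otherwise. For $q$ in that range we have $8m^2/q^2\in[1/2,1)$, so the binomial coefficient contributes $1$ to $\Phi(l/q^2)$. Hence $E(l)$ is an integer by \eqref{leg}. But if $x$ is obtained by adding any $R\in[0,m)$ to the first three coordinates of $l$, then $\Phi(x/(4m))=-1$. Since $|l|=16m^2$, the exponent $40/59$ in Proposition~\ref{unbal} cannot be replaced by a number less than $1/2$.

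\end{document}
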